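\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{\textit{#1}}\ \ }

\title{Multidimensional Stable Roommate Problem\\ with Few Blocking Coalitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $n$ agents have to share rooms of size $s\ge 3$, a core stable outcome may not exist, and positive results typically rely on strong restrictions such as diversity preferences. We determine, up to a polylogarithmic factor, how close to core stability one can get with no restriction at all. For every fixed $s$, every instance of the $s$-dimensional stable roommate problem has an outcome that is blocked by only $O(n^{s-1}\log^5 n)$ of the $\Theta(n^s)$ coalitions. The exponent is optimal: $\Omega(n^{s-1})$ blocking coalitions can be unavoidable even under diversity preferences with four types. The same bounds hold for Knuth's multidimensional stable marriage problem, where it had been claimed that a constant fraction of all triples may have to block. The upper bound also extends to deviations of bounded size in arbitrary hedonic games. Our proof applies Scarf's lemma at logarithmically many scales at once, and rounds the solution by a martingale that maintains an exact fractional perfect matching.
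\end{abstract}

\section{Introduction}
Dana runs the housing office of a large university, and every room she manages has three beds. This year she has invited the students to rank the pairs of people they could live with. She would like an assignment in which no three students want to leave their rooms and move in together. Her colleague Emil has bad news: such a {\em core stable} assignment need not exist \citep{alkan}, and it is NP-complete to tell whether it does \citep{ng}.

Emil adds that there is hope if preferences have structure. For instance, \citet{be} study {\em diversity preferences}, where agents come in two types and care only about the mix of types in their room. For a fixed room size, one can then test efficiently whether a core stable outcome exists. But the answer may still be negative, and in any case Dana's students care about individuals. She has to publish an assignment whatever the rankings are. She could live with a few unhappy triples, since three strangers are unlikely to discover that they form one. How few can she promise?

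In this paper, we answer Dana's question for every fixed room size $s$ and arbitrary preferences, up to a polylogarithmic factor. Let $\beta_s(n)$ be the least number $b$ such that every instance with $n$ agents has an outcome with at most $b$ blocking coalitions.

\begin{table}[t]\centering
\begin{tabular}{@{}lll@{}}
\toprule
 & lower bound & upper bound\\
\midrule
Roommates, arbitrary preferences & $\Omega(n^{s-1})$ (\ref{th:lower}) & $O(n^{s-1}\log^5 n)$ (\ref{th:main})\\
Roommates, $t\ge4$ types ($t$ fixed) & $\Omega(n^{s-1})$ (\ref{th:lower}) & $O(n^{s-1})$ (\ref{pr:types})\\
Marriage, arbitrary preferences & $\Omega(n^{s-1})$ (\ref{th:marriage}) & $O(n^{s-1}\log^5 n)$ (\ref{th:marriage})\\
Hedonic games, deviations of size $s$ & $\Omega(n^{s-1})$ (\ref{th:lower}) & $O(n^{s-1}\log^5 n)$ (\ref{th:hedonic})\\
\bottomrule
\end{tabular}
\caption{Worst-case number of coalitions that block a best outcome, for $n$ agents and fixed $s\ge3$. Brackets refer to the corresponding statements. The upper bound in the second row follows from a classical argument.}
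\label{t:sum}
\end{table}

\runin{Our Contribution}
We prove that, for every fixed $s\ge3$,
\[
\Omega(n^{s-1})\;\le\;\beta_s(n)\;\le\;O(n^{s-1}\log^5 n).
\]
Thus some outcome is always blocked by only an $O(\log^5 n/n)$ fraction of the coalitions. For comparison, a single agent belongs to $\Theta(n^{s-1})$ coalitions. The lower bound uses diversity preferences with four types, so arbitrary preferences force hardly more instability than these very structured ones. We extend the result to hedonic games and to the multidimensional marriage problem; see Table~\ref{t:sum}.

The upper bound has two ingredients. The first is a fractional outcome with $O(\log n)$ {\em levels}. Every agent places weight at least $2^{-k}$ on the levels from $k$ upwards, and the higher the level, the more thinly its weight is spread. The second is a theorem that rounds any such fractional outcome while leaving only $O(\log^4 n)$ agents unassigned in expectation. The levels are what makes this precision possible: an imbalance that is trapped in a small part of the instance at one level can escape through the next.

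\runin{Related Work}
The marriage and roommate problems are due to \citet{gs}, and \citet{knuth} asked about their generalization to three dimensions. Restricted preferences have been the main response to the negative results of \citep{alkan,ng}. Examples are diversity preferences \citep{bei,be}, master lists \citep{master} and additively separable preferences \citep{mm}.

Minimizing the number of blocking pairs was studied for $s=2$ by \citet{abm}. \citet{fior} consider the fraction of blocking coalitions, of all sizes, in simple fractional and anonymous hedonic games. Closest to our work is that of \citet{or} on $s=3$. They find a three-dimensional marriage in which at most a $\frac59+o(1)$ fraction of the triples block, which is the best earlier guarantee that we know of. They also claim that $\Omega(n^3)$ blocking triples can be unavoidable. Our theorem shows that this claim is incorrect; we return to it in Section~\ref{sec:marriage}.

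Scarf's lemma \citep{scarf} yields fractional stable matchings in hypergraphs \citep{af}, also in the presence of capacities \citep{bf}. Known ways of making such solutions integral relax feasibility: they change capacities \citep{nv,csaji} or allow the chosen coalitions to overlap \citep{bh}. In our setting, every agent must get exactly one room. Approximate cores of large games \citep{kw,wooders} respect this constraint, but assume that there are few kinds of agents.

Our rounding is related to the R\"odl nibble \citep{rodl} and its fractional version \citep{kahn}. The general nibble bound of \citet{gk} leaves at least about $\sqrt n$ vertices uncovered, which is far too many for our purposes. We borrow three further ideas. Geometrically shrinking levels resemble the vortices of iterative absorption \citep{gklo}. Martingales that fix one variable at a time are used in localization schemes \citep{ce}. Finally, the exponential moment bound in Lemma~\ref{le:energy} is a discrete relative of the Moser--Trudinger inequality \citep{moser}.

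\section{Preliminaries}\label{sec:prelim}
We write $[a,b]$ for the set of integers from $a$ to $b$, and $[b]$ for $[1,b]$.

\begin{definition}
An instance of the {\em $s$-dimensional stable roommate problem} consists of a set $N$ of $n$ agents, where $s$ divides $n$, and a weak order $\succsim_v$ for each $v\in N$ over the size-$s$ subsets of $N$ that contain $v$.
\end{definition}

Size-$s$ subsets of $N$ are called {\em coalitions}. An {\em outcome} $\pi$ is a partition of $N$ into coalitions, called {\em rooms}, and $\pi(v)$ is the room of $v$. A coalition $S$ {\em blocks} $\pi$ if $S\succ_v\pi(v)$ for all $v\in S$. An instance has {\em diversity preferences with $t$ types} if the agents are divided into $t$ types and each agent ranks coalitions by a weak order over the vectors that count the members of each type.

Throughout, $s\ge3$ is fixed and $n$ is sufficiently large. Unless stated otherwise, hidden constants depend on $s$ only. We use two classical results.

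\begin{lemma}[\citet{scarf}; this form is stated in \citep{csaji}]\label{le:scarf}
Let $Q$ be a nonnegative matrix without zero columns and let $q$ be a positive vector. Suppose that every row $i$ strictly ranks the columns $c$ with $Q_{ic}>0$. Then there is $x\ge0$ with $Qx\le q$ such that every column $c$ is {\em dominated} in some row $i$. This means that $Q_{ic}>0$, that $(Qx)_i=q_i$, and that row $i$ ranks every column $c'\ne c$ with $Q_{ic'}x_{c'}>0$ above $c$.
\end{lemma}

\begin{lemma}[\citet{freedman}]\label{le:freedman}
Consider a martingale that starts at $0$, whose increments have absolute value at most $b$, and whose conditional variances always sum to at most $V$. The probability that it ever reaches $z>0$ is at most $\exp(-z^2/(2V+2bz))$.
\end{lemma}

\section{Diversity Preferences}\label{sec:div}
We begin with the lower bound. It combines the usual cyclic preferences with a parity obstruction.

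\begin{theorem}\label{th:lower}
For every sufficiently large $n$ divisible by $s$, there is an instance with diversity preferences and four types in which every outcome is blocked by $\Omega(n^{s-1})$ coalitions.
\end{theorem}
\begin{proof}
\textbf{Construction:} Let $m$ be the largest odd integer with $m\le n/(4s)$. Types $A_1,A_2,A_3$ have $m$ agents each, and all other agents have type $F$. Indices are taken modulo $3$. A coalition has {\em kind} $i$ if it consists of one agent from $A_i$, one from $A_{i+1}$, and $s-2$ from $F$. Agents in $A_i$ prefer kind $i$ to kind $i-1$, and kind $i-1$ to all other coalitions. Agents in $F$ prefer coalitions with a kind to those without. All other comparisons are ties.

\textbf{Correctness:} Consider an outcome with $x_i$ rooms of kind $i$. Exactly $z_i=m-x_i-x_{i-1}$ agents of $A_i$ are in rooms without a kind. Hence at least $(m-x_i)z_{i+1}$ pairs in $A_i\times A_{i+1}$ consist of two agents who would both strictly gain from a room of kind $i$. Call these pairs {\em unhappy}.

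Since $z_1+z_2+z_3$ is odd, $z_{i+1}\ge1$ for some $i$. If $x_i\le 3m/4$, there are at least $m/4$ unhappy pairs. Otherwise $x_{i+1},x_{i+2}<m/4$, so $z_{i+2}>m/2$, and there are at least $(m-x_{i+1})z_{i+2}\ge m/4$ unhappy pairs again. At most $3m/2$ rooms have a kind, so at least $n-3sm/2\ge n/2$ agents of $F$ are in rooms without one. Any $s-2$ of them form a blocking coalition with any unhappy pair.
\end{proof}

For a bounded number of types this is tight, by the standard argument for replica games \citep{kw,wooders}.

\begin{proposition}\label{pr:types}
For fixed $t$, every instance with diversity preferences and $t$ types has an outcome with $O_{s,t}(n^{s-1})$ blocking coalitions.
\end{proposition}
\begin{proof}
Group agents with the same type and preferences into $O_{s,t}(1)$ classes. Apply Lemma~\ref{le:scarf} with a row for each class, bounded by its size and ranking by its preferences (ties broken arbitrarily), and a column for each size-$s$ multiset of classes. The entries are the multiplicities. Every row holds with equality, because some column meets only that row. Form $\lfloor x_c\rfloor$ rooms of each composition $c$, and group the $O_{s,t}(1)$ leftover agents arbitrarily. By domination, every blocking coalition contains a leftover agent.
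\end{proof}

If all agents are different, rounding down may leave everybody without a room. The next three sections deal with this case.

\section{Fractional Outcomes}\label{sec:frac}
Let $\Lambda$ be a large constant, depending on $s$, to be fixed in Section~\ref{sec:process}. Hidden constants do not depend on $\Lambda$ until then. Set
\[
M=\Lambda\ln^4 n,\qquad L=\lfloor\log_2(n/M)\rfloor,\qquad w_k=\frac{4^{-k}}{Mn^{s-2}} .
\]
Note that $M\le 2^{-L}n<2M$.

A {\em room contract} is a pair $c=(S,k)$, where $S$ is a coalition and $k\in[0,L-1]$. A {\em solo contract} is a pair $c=(\{v\},k)$ with $v\in N$ and $k\in[0,L]$. In both cases $\ell(c)=k$ is the {\em level} of $c$. In expressions such as $v\in c$ or $c\subseteq U$ we identify a contract with its set of agents. Agents compare contracts by their sets, and rank being alone strictly below every coalition. For a vector $x$ of nonnegative weights on contracts, let
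\[
D_k(v)=\sum_{c\ni v,\ \ell(c)\ge k}x_c .
\]

\begin{definition}
A nonnegative vector $x$ is {\em layered} if
\begin{itemize}
\item[(L1)] $D_0(v)=1$ and $D_k(v)\ge2^{-k}$ for all $v\in N$ and $k\in[L]$;
\item[(L2)] $x_c\le w_{\ell(c)}$ for every room contract $c$;
\item[(L3)] for each $k$, the contracts of level $k$ have total weight at most $2^{1-k}n$.
\end{itemize}
An agent $v\in S$ {\em guards against} a coalition $S$ at level $k\in[L]$ if $D_k(v)=2^{-k}$ and $v$ weakly prefers to $S$ every contract $c\ni v$ with $x_c>0$ and $\ell(c)<k$.
\end{definition}

If $v$ draws a contract according to $x$, then she has an incentive to join a coalition that she guards against at level $k$ with probability at most $2^{-k}$.

\begin{theorem}\label{th:frac}
Every instance has a layered vector $x$ with the following property. For every room contract $(S,k)$, either $x_{(S,k)}=w_k$ or some agent guards against $S$ at a level greater than $k$.
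\end{theorem}
\begin{proof}
We apply Lemma~\ref{le:scarf}, with the contracts as columns, to the constraints
\begin{align*}
&\textstyle\sum_{c\ni v,\ \ell(c)<k}x_c\le1-2^{-k} &&\text{(row $(v,k)$, for $v\in N$ and $k\in[L]$)},\\
&\textstyle\sum_{c\ni v}x_c\le1 &&\text{(row $(v,L+1)$, for $v\in N$)},\\
&x_c\le w_{\ell(c)} &&\text{(the {\em cap row} of a room contract $c$)}.
\end{align*}
Row $(v,k)$ ranks contracts by a fixed strict refinement of $v$'s preferences over sets. Among contracts with the same set, it ranks lower levels first.

The column $(\{v\},L)$ occurs only in row $(v,L+1)$, so this row holds with equality. This gives (L1), and (L2) is immediate. For $k\in[L]$, row $(v,k)$ holds with equality exactly when $D_k(v)=2^{-k}$.

A room contract $(S,k)$ cannot be dominated in row $(v,L+1)$, because $(\{v\},L)$ has positive weight and is ranked below it. So it is dominated in its cap row or in a row $(v,k')$ with $v\in S$ and $k<k'\le L$. This is the asserted property.

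It remains to check (L3). Let $m_k$ be the total weight at level $k$, and let $(S,k)$ be any contract with $k\ge1$ and positive weight. The column $(S,k-1)$ is not dominated in a row $(v,k')$ with $k'>k$, since such a row ranks $(S,k)$ below it. Hence it is dominated in its cap row, in which case $x_{(S,k)}\le x_{(S,k-1)}/4$, or some $v\in S$ has $D_k(v)=2^{-k}$. Therefore $m_k\le m_{k-1}/4+2^{-k}n$. As $m_0\le n$, induction gives (L3).
\end{proof}

\section{Rounding}\label{sec:round}
This section does not involve preferences. Its goal is the following theorem.

\begin{theorem}\label{th:round}
For every layered vector $x$ there is a random set $\mu$ of pairwise disjoint contracts such that $\Pr[c\in\mu]\le x_c$ for every contract $c$, and the expected number of agents that belong to no contract of $\mu$ is $O(M)$.
\end{theorem}

We select one contract at a time and remove its agents. After each selection, we reweight the remaining contracts so that every remaining agent again has total weight exactly $1$. The main task is to show that these corrections are small.

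\subsection{Regular States}
A {\em state} is a triple $(U,y,a)$. Here $U\subseteq N$ is the set of remaining agents, $y$ is a nonnegative vector on the contracts contained in $U$ that gives each agent of $U$ total weight $1$, and $a\colon U\to[1,\infty)$. Informally, $1/a(v)$ is the probability that $v$ has survived so far. From now on $D_k$ refers to $y$. For a function $f$ on agents and a set or contract $c$, we write $f(c)=\sum_{v\in c}f(v)$.

\begin{definition}
For $j\in[0,L-1]$, a state is {\em $j$-regular} if
\begin{itemize}
\item[(R1)] $y_{(S,k)}\le 2w_k\,8^{-\max\{j-k,0\}}\prod_{v\in S}a(v)$ for every room contract $(S,k)$ with $S\subseteq U$;
\item[(R2)] $D_k(v)\ge2^{-k-1}a(v)$ for all $v\in U$ and $k\in[j+1,L]$;
\item[(R3)] $a(U)\le2n$.
\end{itemize}
\end{definition}

Fix a $j$-regular state. By (R2), $a(v)\le2^{j+2}$ for all $v\in U$. Summing (R1) over levels shows that, for every coalition $S\subseteq U$ and every $k>j$,
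\begin{equation}\label{eq:set}
\sum_{k'\ge k}y_{(S,k')}\le3w_k\prod_{v\in S}a(v)
\qquad\text{and}\qquad
\sum_{k'\ge0}y_{(S,k')}\le5w_j\prod_{v\in S}a(v).
\end{equation}
For $u\ne v$, let $W(v,u)$ be the total weight of the contracts that contain both $u$ and $v$, and let $W(v,v)=0$. Then $\sum_uW(v,u)\le s-1$. Summing \eqref{eq:set} over the other $s-2$ members of $S$ and using (R3), we obtain
\begin{equation}\label{eq:W}
W(v,u)\le5w_j(2n)^{s-2}a(u)a(v)\le 5\cdot2^{s-j}\,a(u)/M=O(1/M).
\end{equation}
In the same way, for $k>j$ and $u\neq v$,
\begin{equation}\label{eq:Wk}
\sum_{c\ni u,v,\ \ell(c)\ge k}y_c\le3\cdot2^{s-2}\,4^{-k}a(u)a(v)/M=O(D_k(v)/M),
\end{equation}
where the last step uses (R2) and $a(u)\le2^{k+1}$.

For $U'\subseteq U$ and $f\colon U'\to\mathbb R$, define the {\em energy} of $f$, and a small parameter $\alpha$, by
\[
\En_{U'}(f)=\sum_{c\subseteq U'}y_c\,f(c)^2,\qquad\qquad\alpha=\frac{\ln^2n}{M}.
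\]
The next lemma is where the levels pay off. It says that a function of small energy is small on average over the potential roommates of any agent.

\begin{lemma}\label{le:energy}
In a $j$-regular state, let $U'=U$ or $U'=U\setminus e$ for a contract $e\subseteq U$. Then, for all $f\colon U'\to\mathbb R$ and $v_0\in U$,
\[
\sum_{u\in U'}W(v_0,u)\,|f(u)|=O\Big(\sqrt{\alpha\,\En_{U'}(f)}\Big).
\]
\end{lemma}
\begin{proof}
In this proof we only consider contracts contained in $U'$. Let $D'_k(v)$ be the part of $D_k(v)$ that they carry. By \eqref{eq:Wk} and (R2),
\begin{equation}\label{eq:Dprime}
D'_k(v)\ge2^{-k-2}a(v)\qquad\text{for all $v\in U'$ and $k\in[j+1,L]$.}
\end{equation}
Write $\En=\En_{U'}(f)$. All contracts of level $L$ are solo contracts, so \eqref{eq:Dprime} gives
\begin{equation}\label{eq:solo}
\En\ge2^{-L-2}\sum_{v\in U'}a(v)f(v)^2 .
\end{equation}
In particular, we may assume that $\En>0$. Put
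\[
\lambda=\frac{M}{12\cdot8^s},\qquad\theta=\sqrt{8s\En/\lambda}.
\]
For $t>0$, let $V_t=\{v\in U':|f(v)|\ge t\}$ and $m(t)=a(V_t)$. Let $t^*$ be the largest $t>0$ with $m(t)\ge2^{j+1}\lambda$, or $0$ if there is none. We first show that $t^*=O(\theta\ln n)$, and then handle the values above $t^*$.

\runin{Comparing tails}
By (R3), we can define a random variable $X$ that equals $|f(v)|$ with probability $a(v)/(2n)$ for each $v\in U'$, and equals $0$ with the remaining probability. Let $Y$ be the sum of $s-1$ independent copies of $X$. We claim that
\begin{equation}\label{eq:tail}
\Pr[X\ge t]\le4^{-s}\Pr[Y\ge t-\theta]\qquad\text{whenever }\theta<t\le t^*.
\end{equation}
For such $t$ we have $m(t)\ge2^{j+1}\lambda$, while \eqref{eq:solo} gives $m(t)\le2^{L+2}\En/\theta^2\le2^L\lambda$. So there is $k\in[j+1,L]$ with $\lambda\le2^{-k}m(t)<2\lambda$.

Consider the pairs $(v,c)$ with $v\in V_t\cap c$ and $\ell(c)\ge k$, where $(v,c)$ has weight $y_c$. By \eqref{eq:Dprime}, their total weight is at least $2^{-k}m(t)/4$. The pairs with $|f(c)|>\theta$ have weight at most $s\En/\theta^2=\lambda/8\le2^{-k}m(t)/8$. Every other pair satisfies $\sum_{u\in c\setminus\{v\}}|f(u)|\ge t-\theta>0$; in particular, $c$ is a room contract. Bounding the weight of these pairs by \eqref{eq:set}, we get
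\[
2^{-k}m(t)/8\le3w_k\,m(t)\,(2n)^{s-1}\Pr[Y\ge t-\theta].
\]
This proves \eqref{eq:tail}, because it gives
\[
\Pr[Y\ge t-\theta]\ge\frac{2^kM}{12\cdot2^sn}\ge\frac{m(t)}{2n}\cdot\frac{M}{12\cdot2^s\lambda}=4^s\Pr[X\ge t].
\]

\runin{Bounding $t^*$}
Let $\bar X=\min\{X,t^*\}$, and let $\bar Y$ be the sum of $s-1$ independent copies of $\bar X$. For $t\le t^*$, truncating at $t^*$ changes neither of the events in \eqref{eq:tail}. For $t>t^*$, we have $\Pr[\bar X\ge t]=0$. Hence $\Pr[\bar X\ge t]\le4^{-s}\Pr[\bar Y+\theta\ge t]$ for all $t>\theta$. For $0\le\gamma\le1/\theta$, the function $\varphi(\gamma)=\E\exp(\gamma\bar X)$ therefore satisfies
\begin{align*}
\varphi(\gamma)&=1+\int_0^\infty\gamma\exp(\gamma t)\Pr[\bar X\ge t]\,dt\\
&\le\exp(\gamma\theta)+4^{-s}\,\E\exp\big(\gamma(\bar Y+\theta)\big)\le3\big(1+4^{-s}\varphi(\gamma)^{s-1}\big).
\end{align*}
This rules out $\varphi(\gamma)=4$. As $\varphi$ is continuous and $\varphi(0)=1$, it follows that $\varphi(1/\theta)<4$. If $t^*>0$, then $\Pr[\bar X=t^*]=m(t^*)/(2n)\ge1/(2n)$. Thus $t^*\le\theta\ln(8n)$.

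\runin{Values above $t^*$}
Let $k=j+1$, $B=\{v\in U':|f(v)|>t^*\}$ and $\sigma=\sum_{v\in B}a(v)|f(v)|$. By the choice of $t^*$, we have $a(B)\le2^k\lambda$. For $v\in B$, draw a contract $c\ni v$ of level at least $k$ with probability $y_c/D'_k(v)$. By \eqref{eq:Wk} and \eqref{eq:Dprime}, it contains a given $u\ne v$ with probability at most $3\cdot2^{s-k}a(u)/M$. Let $\En_v=\sum_{c\ni v}y_cf(c)^2$. Taking expectations in $|f(v)|\le|f(c)|+\sum_{u\in c\setminus\{v\}}|f(u)|$ gives
\[
|f(v)|\le\sqrt{2^{k+2}\En_v/a(v)}+(s-1)t^*+3\cdot2^{s-k}\sigma/M .
\]
Multiply by $a(v)$ and sum over $B$. By the Cauchy--Schwarz inequality and $\sum_v\En_v\le s\En$,
\[
\sigma\le2^k\sqrt{4s\lambda\En}+2^k\lambda st^*+\sigma/2 .
\]
Hence $\sigma\le2^{k+1}\lambda(\theta+st^*)$. Finally, \eqref{eq:W} yields
\[
\sum_{u\in U'}W(v_0,u)|f(u)|\le(s-1)t^*+5\cdot2^{s-j}\sigma/M=O(\theta+t^*)=O(\sqrt{\alpha\En}).\qedhere
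\]
\end{proof}

\subsection{Selecting One Contract}
We now show that any contract can be selected at the price of a small reweighting.

\begin{lemma}\label{le:pin}
In a $j$-regular state there are functions $g_e\colon U\to\mathbb R$, one for each contract $e\subseteq U$, such that $g_e$ vanishes on $e$ and the following hold.
\begin{itemize}
\item[(i)] The weights $y^e_c=y_c(1+g_e(c))$ on the contracts $c\subseteq U\setminus e$ give every agent of $U\setminus e$ total weight $1$.
\item[(ii)] $|g_e(v)|=O(\alpha)$ for all $e$ and $v$. In particular, $y^e\ge0$.
\item[(iii)] $\sum_{e\subseteq U}y_e\,g_e(v)^2=O(\alpha)$ for every $v\in U$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\one_c$ be the indicator vector of the agents of $c$. Consider the matrices
\[
H=\sum_{c\subseteq U}y_c\one_c\one_c^{\top}\qquad\text{and}\qquad H_e=\sum_{c\subseteq U\setminus e}y_c\one_c\one_c^{\top},
\]
indexed by $U$ and by $U\setminus e$, respectively. Their quadratic forms are $\En_U$ and $\En_{U\setminus e}$, so both are positive definite by \eqref{eq:solo}. For $v\in U\setminus e$, let $\delta_e(v)$ be the total weight of the contracts that contain $v$ and intersect $e$. Then $\delta_e(v)\le\sum_{u\in e}W(u,v)=O(1/M)$. Define $g_e=H_e^{-1}\delta_e$ on $U\setminus e$. Under $y^e$, agent $v$ has total weight $1-\delta_e(v)+(H_eg_e)(v)=1$, which proves (i).

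For (ii), Lemma~\ref{le:energy} gives
\[
\En_{U\setminus e}(g_e)=\sum_{v\in U\setminus e}\delta_e(v)g_e(v)\le\sum_{u\in e}\sum_{v\in U\setminus e}W(u,v)|g_e(v)|=O\Big(\sqrt{\alpha\,\En_{U\setminus e}(g_e)}\Big).
\]
Thus $\En_{U\setminus e}(g_e)=O(\alpha)$. Let $W_e$ be the off-diagonal part of $H_e$, so that $0\le W_e\le W$ entrywise. Row $v$ of the system $H_eg_e=\delta_e$ reads
\begin{equation}\label{eq:row}
(1-\delta_e(v))\,g_e(v)=\delta_e(v)-\sum_{u\in U\setminus e}W_e(v,u)g_e(u).
\end{equation}
By Lemma~\ref{le:energy}, the last sum is $O(\alpha)$ in absolute value, and (ii) follows.

For (iii), fix $v$ and let $b=W(v,\cdot)$. Only contracts $e\not\ni v$ contribute. Replacing $W_e$ by $W$ in \eqref{eq:row} changes the sum by at most $s\,\delta_e(v)\max_u|g_e(u)|$. Hence
\[
|g_e(v)|=O\big(\delta_e(v)+|b^\top g_e|\big).
\]
We will repeatedly use that the contracts intersecting a given contract have total weight at most $s$. This gives $\sum_{e\not\ni v}y_e\delta_e(v)\le s$, and so $\sum_{e\not\ni v}y_e\delta_e(v)^2=O(1/M)$.

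To bound the other term, let $\psi=H^{-1}b$. Lemma~\ref{le:energy} gives $\En_U(\psi)=b^\top\psi=O(\sqrt{\alpha\,\En_U(\psi)})$, so $\En_U(\psi)=O(\alpha)$. We have $b^\top g_e=\psi^\top Hg_e=\sum_{c\subseteq U}y_c\psi(c)g_e(c)$. Since $H_eg_e=\delta_e$, the contracts contained in $U\setminus e$ contribute
\[
\sum_{u\in U\setminus e}\psi(u)\delta_e(u)=\sum_{c:\,c\cap e\ne\emptyset}y_c\psi(c)-\psi(e)
\]
to this sum; here we use that every agent of $e$ has total weight $1$. Consequently,
\[
b^\top g_e=\sum_{c:\,c\cap e\ne\emptyset}y_c\psi(c)\big(1+g_e(c)\big)-\psi(e).
\]
By (ii) and the Cauchy--Schwarz inequality,
\[
\sum_ey_e(b^\top g_e)^2=O\Big(\sum_ey_e\sum_{c:\,c\cap e\ne\emptyset}y_c\psi(c)^2+\sum_ey_e\psi(e)^2\Big)=O(\En_U(\psi))=O(\alpha).\qedhere
\]
\end{proof}

\subsection{The Random Process}\label{sec:process}
\begin{proof}[Proof of Theorem~\ref{th:round}]
Let $K=n^3$, and define $\tau$ by $(1-\tau)^K=1/8$, so that $\tau\le3/n^3$. We start with $U=N$, $y=x$, $a\equiv1$ and $\mu=\emptyset$, and run phases $j=0,\dots,L-1$ of $K$ steps each. In phase $j$, the contracts of level at most $j$ are {\em active}. Contracts not contained in $U$ have weight $0$.

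\runin{One step}
If the state at the start of a step in phase $j$ is not $j$-regular, we {\em abort} and output the current $\mu$. Otherwise, let $h(v)\le1$ be the total weight of the active contracts containing $v$, and let $p=\tau\sum_{e\text{ active}}y_e\le\tau n$. Exactly one of the following happens; primes denote new values.
\begin{itemize}
\item For each active $e$, with probability $\tau y_e$ we {\em select} $e$. We add it to $\mu$ and set $U'=U\setminus e$ and $y'=y^e$.
\item With probability $1-p$ the step is {\em idle}. We set $U'=U$ and
\[
y'=\frac{1}{1-p}\Big(y-\tau\sum_{e\text{ active}}y_e\,(y^e+\chi_e)\Big),
\]
where $\chi_e$ puts weight $1$ on the contract $e$ and $0$ elsewhere.
\end{itemize}
In both cases we set $a'(v)=a(v)/(1-\tau h(v))$ for $v\in U'$. Note that $1-\tau h(v)=\Pr[v\in U']$.

Each vector $y^e+\chi_e$ gives every agent of $U$ total weight $1$, and so the same is true of $y'$ in an idle step. Moreover, in an idle step $y'_c=(1\pm O(\tau n))y_c$ for every $c$. Thus the result is always a state, and a contract of positive weight keeps positive weight as long as its agents remain. The idle step is designed so that
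\begin{equation}\label{eq:mart}
\E[y'_c]=y_c-\Pr[c\text{ is selected}]=
\begin{cases}(1-\tau)y_c&\text{if $c$ is active,}\\ y_c&\text{otherwise.}\end{cases}
\end{equation}
Let $r_c=(1-\tau)^i$, where $i$ is the number of steps so far in which $c$ was active. By \eqref{eq:mart}, both $y_c+\one[c\in\mu]$ and $y_c/r_c$ are martingales (stopped when we abort). The first shows that $\Pr[c\in\mu]\le x_c$.

\runin{Aborting is unlikely}
We monitor three families of quantities:
\begin{itemize}
\item[(a)] $\ln\big(y_c/(x_cr_c\prod_{v\in c}a(v))\big)$ for each room contract $c$ with $x_c>0$, as long as $c\subseteq U$;
\item[(b)] $\ln\big(2^{-k}a(v)/D_k(v)\big)$ for each $v$ and $k\in[L]$, during phases $0,\dots,k-1$ and as long as $v\in U$;
\item[(c)] $a(U)/n-1$.
\end{itemize}
When a quantity stops being monitored, it stays at its last monitored value. All quantities are initially at most $0$. In phase $j$ we have $r_c\le8^{-\max\{j-\ell(c),0\}}$. Hence, by (L2), the state is $j$-regular as long as all quantities are at most $1/2$. We claim that, in a step from a $j$-regular state, the increment $\Delta$ of each quantity satisfies
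\begin{equation}\label{eq:inc}
|\Delta|=O(\alpha),\qquad\E[\Delta]\le O(\tau\alpha),\qquad\E[\Delta^2]=O(\tau\alpha).
\end{equation}
In the verification we use that $\tau n=O(\alpha)$ and $(\tau n)^2=O(\tau\alpha)$.

(a) Let $I$ be the indicator of $c\subseteq U'$. If $I=1$, then $\Delta=\ln R$, where
\[
R=\frac{y'_c}{y_c}\cdot\frac{r_c}{r'_c}\cdot\prod_{v\in c}(1-\tau h(v)).
\]
If $e$ is selected, then $|R-1|\le|g_e(c)|+O(\tau)$. If the step is idle, then $|R-1|=O(\tau n)$. The first and third bounds of \eqref{eq:inc} now follow from Lemma~\ref{le:pin}(ii) and (iii). By \eqref{eq:mart} and the union bound,
\[
\E[RI]=\prod_{v\in c}(1-\tau h(v))\le1-\tau\sum_{v\in c}h(v)+s^2\tau^2\le\E[I]+s^2\tau^2 .
\]
As $\ln R\le R-1$, we get $\E[\Delta]\le s^2\tau^2$.

(b) Let $I$ be the indicator of $v\in U'$. If $I=1$, then $\Delta=-\ln R$, where $R$ is $1-\tau h(v)$ times the ratio of the new to the old value of $D_k(v)$. Contracts of level at least $k$ are not active, so \eqref{eq:mart} gives $\E[(R-1)I]=0$. Let $q_c=y_c/D_k(v)$ for the contracts $c\ni v$ of level at least $k$; this is a probability distribution. For $e\not\ni v$, let $\rho_e$ be the $q$-probability of intersecting $e$. Then $\rho_e=O(1/M)$ by \eqref{eq:Wk}, and $\sum_{e\not\ni v}y_e\rho_e\le s$. If $e$ is selected, then
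\[
|R-1|\le\rho_e+\sum_cq_c|g_e(c)|+O(\tau),
\]
and if the step is idle, then $|R-1|=O(\tau n)$. Lemma~\ref{le:pin} and Jensen's inequality give $|R-1|=O(\alpha)$ and $\E[(R-1)^2I]=O(\tau\alpha)$. Since $-\ln R\le-(R-1)+(R-1)^2$ for $|R-1|\le1/2$, all of \eqref{eq:inc} follows.

(c) Here $\E[\Delta]=0$ by the definition of $a'$. In an idle step, $|\Delta|=O(\tau)$. If $e$ is selected, then $|\Delta|\le a(e)/n+O(\tau)$. We have $a(e)/n\le s2^{L+1}/n=O(1/M)$ and $\sum_ey_e\,a(e)/n=a(U)/n\le2$. This gives \eqref{eq:inc}.

There are $LK$ steps, and $\tau LK\le3L$. So for each quantity, the conditional means of its increments sum to at most $O(\alpha L)$, and so do the conditional variances. Moreover, $\alpha L=O(1/(\Lambda\ln n))$. To exceed $1/2$, a quantity needs its martingale part to reach $1/4$. By Lemma~\ref{le:freedman}, this has probability at most $\exp(-\Omega(\Lambda\ln n))$. We fix $\Lambda$ so that this is at most $n^{-s-3}$. As there are at most $n^{s+2}$ quantities, we abort with probability at most $1/n$.

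\runin{Few agents remain}
If we do not abort, then at the end $r_c=8^{\ell(c)-L}$ for every $c$, and $|U|\le s\sum_cy_c$. Since $y_c/r_c$ is a nonnegative martingale, (L3) gives
\[
\E|U|\le n\cdot\frac1n+s\sum_{k=0}^{L}8^{k-L}\,2^{1-k}n=O(2^{-L}n)=O(M).\qedhere
\]
\end{proof}

\section{Almost Core Stable Outcomes}\label{sec:main}
We can now prove our main result.

\begin{theorem}\label{th:main}
For every fixed $s\ge3$, every instance of the $s$-dimensional stable roommate problem with $n$ agents has an outcome that is blocked by $O(n^{s-1}\log^5n)$ coalitions.
\end{theorem}
\begin{proof}
Take $x$ from Theorem~\ref{th:frac} and $\mu$ from Theorem~\ref{th:round}; here $D_k$ refers to $x$ again. Let $\pi$ consist of the sets of the room contracts in $\mu$, with the other agents grouped into rooms arbitrarily. Let $z_v$ be the probability that $v$ belongs to no contract of $\mu$, so that $\sum_vz_v=O(M)$.

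For a coalition $S$, let $k(S)$ be the highest level at which some agent guards against $S$, and {\em charge} $S$ to one such agent. If nobody guards against $S$, put $k(S)=0$. By Theorem~\ref{th:frac}, if $k(S)=k<L$, then $x_{(S,k)}=w_k$. In particular, at most $n/w_0=Mn^{s-1}$ coalitions have $k(S)=0$.

Now fix $v\in N$ and $k\in[L]$, and consider the coalitions $S$ with $k(S)=k$ that are charged to $v$. If there are any, then $D_k(v)=2^{-k}$. For $k<L$, their number is therefore at most $2^{-k}/w_k=2^kMn^{s-2}$. For $k=L$, it is at most $n^{s-1}\le2^{L+1}Mn^{s-2}$.

Such a coalition $S$ does not block $\pi$ if $v$ belongs to a contract $c\in\mu$ of level less than $k$. Indeed, in that case $x_c>0$, so $v$ weakly prefers $c$ to $S$, and $c$ is her room. Hence $S$ blocks with probability at most $D_k(v)+z_v=2^{-k}+z_v$. The expected number of blocking coalitions is thus at most
\[
Mn^{s-1}+\sum_{v\in N}\sum_{k=1}^L2^{k+1}Mn^{s-2}\,(2^{-k}+z_v)\le(2L+1)Mn^{s-1}+4n^{s-1}\sum_{v\in N}z_v .
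\]
This is $O(n^{s-1}\log^5n)$, and some realization of $\pi$ is at least as good.
\end{proof}

\section{Extensions Of The Model}\label{sec:ext}
The theorem survives if rooms need not be full and some groups are forbidden. In a {\em hedonic game}, coalitions may have any size, and every agent has a weak order over the {\em feasible} coalitions that contain her. We assume only that singletons are feasible. A partition is {\em individually rational} if nobody strictly prefers to be alone.

\begin{theorem}\label{th:hedonic}
For every fixed $s\ge3$, every hedonic game with $n$ agents has an individually rational partition into feasible coalitions of size at most $s$ such that, simultaneously for all $k\in[2,s]$, only $O(n^{k-1}\log^5n)$ feasible coalitions of size $k$ block it.
\end{theorem}
\begin{proof}
\textbf{Construction:} Let $\mathcal G$ be the family of feasible coalitions of size between $2$ and $s$ that all their members weakly prefer to being alone. Add $(2s-1)n$ dummy agents, and call a size-$s$ set {\em good} if its original agents form a member of $\mathcal G$. Original agents rank good sets as they rank the corresponding members of $\mathcal G$, and rank all other sets strictly lower. Dummies prefer good sets to all others. Apply Theorem~\ref{th:main}, keep the original agents of each good room together, and leave the other original agents alone.

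\textbf{Correctness:} The partition is feasible and individually rational. There are at most $n/2$ good rooms, so at least $n$ dummies are in rooms that are not good. A feasible blocking coalition of size $k\in[2,s]$ belongs to $\mathcal G$. Together with any $s-k$ of these dummies, it blocks the outcome of the roommate instance. Hence there are $O(n^{s-1}\log^5n)/\binom{n}{s-k}$ such coalitions.
\end{proof}

For $k=s$ the exponent is again optimal. To see this, take the instance of Theorem~\ref{th:lower}, let only singletons and coalitions with a kind be feasible, and make being alone worst.

\section{Marriage Problem}\label{sec:marriage}
In the {\em $s$-dimensional stable marriage problem}, $N$ is split into {\em dimensions} $N_1,\dots,N_s$ of size $n/s$. Both rooms and blocking coalitions must contain one agent from each dimension.

\begin{theorem}\label{th:marriage}
For every fixed $s\ge3$, every instance of the $s$-dimensional stable marriage problem has an outcome with $O(n^{s-1}\log^5n)$ blocking coalitions. There are instances in which every outcome has $\Omega(n^{s-1})$ blocking coalitions.
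\end{theorem}
\begin{proof}
For the upper bound, apply Theorem~\ref{th:hedonic}, where the feasible coalitions are the singletons and the sets with one agent per dimension, and being alone is worst. Equally many agents remain alone in each dimension. Grouping them arbitrarily hurts nobody, and so creates no new blocking coalition.

For the lower bound, use the instance of Theorem~\ref{th:lower} with $A_i\subseteq N_i$ for $i\in[3]$. As before, there are at least $m/4$ unhappy pairs. Each dimension contains at least $n/s-m-3m/2\ge3n/(8s)$ agents of $F$ whose room has no kind. Thus every unhappy pair extends to $\Omega(n^{s-2})$ blocking coalitions.
\end{proof}

For $s=3$, Theorem~\ref{th:marriage} contradicts the $\Omega(n^3)$ lower bound stated in \citep[Theorem~3.3]{or}, on which the hardness of approximation proofs in that paper rely. The instance proposed there splits the three dimensions into halves $A_1,A_2$, $B_1,B_2$ and $D_1,D_2$, and agents rank blocks of triples. Consider the outcome that takes a quarter of its rooms from each of the blocks $A_1B_1D_1$, $A_1B_2D_2$, $A_2B_2D_1$ and $A_2B_1D_2$. If agents are indifferent within each block and among their unlisted options, this outcome is stable. So the comparisons between blocks do not force instability, and by Theorem~\ref{th:marriage} no way of breaking the ties forces $\Omega(n^3)$ blocking triples.

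\section{Conclusions And Future Directions}
We have shown that $\beta_s(n)=n^{s-1+o(1)}$ for every fixed $s\ge3$. Although the core may be empty, every multidimensional roommate or marriage instance has an almost core stable outcome, and arbitrary preferences are at most a polylogarithmic factor worse in this respect than diversity preferences with four types.

Several questions remain. We have not determined the right power of the logarithm. Our lower bound uses four types, and the exponent may be smaller in the two-type model of \citet{be}. Our theorem also concerns existence only: it starts from Scarf's lemma, whose search problem is PPAD-complete in general \citep{kintali}. It would be useful to identify preference domains in which the vector of Theorem~\ref{th:frac} can be found efficiently. Finally, one can ask for analogous worst-case guarantees for exchange stability, and for rooms whose size grows with $n$.

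\end{document}
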